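# The elicitability of risk measures from repeated observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which risk measures can be recovered by minimizing an expected score when the score may depend on several independent observations. With one observation, the mean and the quantiles are essentially the only distortion risk measures that can be recovered in this way. Repeated observations are known to add further examples, such as the Gini deviations, but the extent of the gain has been unknown. We determine it for every number $m$ of observations. A distortion functional is elicitable from $m$ observations if and only if its distortion function is a polynomial of degree at most $m$ or the functional is a multiple of a quantile. We obtain the corresponding classification when finitely many quantiles are reported alongside the functional. Neither result assumes that the score is continuous. Beyond the distortion class, we prove that no coherent tail risk measure is elicitable from any fixed number of observations. On $n+1$ outcomes every such measure requires at least $n$ observations, and $2n$ suffice for expected shortfall.

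## 1. Introduction

A statistical functional is *elicitable* if it is the unique minimizer of an expected score. Such a functional can be estimated by empirical risk minimization, and competing forecasts of it can be compared through their average scores [9, 15]. For scores that depend on one observation, the theory of real-valued functionals is well developed. Its basic tool is the fact that an elicitable functional has convex level sets.

For risk measurement, the conclusions of this theory are mostly negative. Expected shortfall is not elicitable [9, 20], and neither is any spectral risk measure other than the mean [21]. Kou and Peng [13] showed that among distortion risk measures essentially only the mean and the quantiles survive; see also [19], and [18] for signed distortions. Liu and Wang [16] obtained a related result for tail risk measures. One remedy is to enlarge the report. Fissler and Ziegel [4, 5] showed that expected shortfall and trimmed means become elicitable when reported with suitable quantiles, and Frongillo and Kash [6] study how large such reports must be.

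A second remedy is to score each forecast against several independent observations. Casalaina-Martin, Frongillo, Morgan and Waggoner [3] introduced this model and asked which functionals it makes elicitable, and how additional observations trade off against additional reports. Formally, a report $t$ is evaluated under the distribution $F$ by

$$
\bar S(t,F):=\mathbb E\,[S(t;Y_1,\dots,Y_m)],\qquad Y_1,\dots,Y_m\ \text{i.i.d. from }F. \tag{1}
$$

Two observations suffice for the variance, since $(Y_1-Y_2)^2/2$ estimates it without bias. Regression methods based on (1) are developed in [7]. Han, Wang and Wu [11] showed that the Gini deviation of order $n$ is elicitable from $n$ observations. They also characterized the symmetric distortion functionals that have unbiased estimators.

These results do not say what is impossible. An elicitable functional need not have an unbiased estimator, as the quantiles show, and for $m\ge2$ its level sets need not be convex. The algebraic lower bounds of [3] concern smooth, identifiable functionals, whereas the risk measures in common use have kinks or jumps. The same paper gives a criterion free of smoothness assumptions, but applying it requires exhibiting an exact identity between mixtures of product measures. To our knowledge, the elicitable distortion risk measures have not been determined for any $m\ge2$.

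In this paper we determine them for all $m$. Section 2 sets out the model. Section 3 contains the classification, both for a functional reported alone and for one reported with quantiles. It shows that the two remedies are not interchangeable: observations pay for the degree of the distortion function, and quantiles pay for its knots. Section 4 treats general coherent tail risk measures and shows that the number of observations must grow with the number of outcomes. Section 5 applies the results to standard examples, and Section 6 concludes. Proofs appear in the appendices.

## 2. Scoring with repeated observations

Write $\bar F(y)=\mathbb P(Y>y)$. A function $h:[0,1]\to\mathbb R$ with $h(0)=0$ defines the *distortion functional*

$$
\rho_h(F):=\int_0^\infty h(\bar F(y))\,dy+\int_{-\infty}^0\big[h(\bar F(y))-h(1)\big]\,dy. \tag{2}
$$

It is a *distortion risk measure* when $h$ is nondecreasing and $h(1)=1$. Three families will recur.

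1. *Quantiles.* We say that $F$ has a unique quantile at level $\alpha\in(0,1)$ if there is a number $q_\alpha(F)$ such that $\bar F>\alpha$ to its left and $\bar F<\alpha$ to its right. This number, the value at risk, corresponds to $h(u)=1(u>\alpha)$.
2. *Spectral risk measures* [1]. These have concave $h$. The main example is expected shortfall $\mathrm{ES}_\alpha$, for which $h(u)=\min\{u/\alpha,1\}$.
3. *Measures of dispersion.* These have $h(1)=0$. Examples are the interquartile range and the Gini deviation, for which $h(u)=u(1-u)$.

Our assumption on $h$ covers all three families, and it holds for every distortion risk measure.

**Assumption A.** The function $h$ has bounded variation, $h(0)=0$, and $h(u)$ lies between $h(u-)$ and $h(u+)$ for each $u\in(0,1)$.

Let $D$ be the set of discontinuities of $h$ in $(0,1)$. It is countable, and $h(u+)\ne h(u-)$ for each $u\in D$. We fix a finite, possibly empty, set $A\subset(0,1)$ of auxiliary levels and consider the report

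$$
T_{h,A}(F):=\big(\rho_h(F),\,(q_\alpha(F))_{\alpha\in A}\big).
$$

The class $\mathcal P$ of distributions must make this report unambiguous, and it must be reasonably rich.

**Assumption B.** Every $F\in\mathcal P$ has a finite mean, makes the integrals (2) converge absolutely, and has unique quantiles at the levels in $A\cup D$. Moreover, there is a distribution $K$ whose support is an interval $[0,\kappa]$, $\kappa\ge0$, such that $\mathcal P$ contains every finite mixture of translates of $K$ with unique quantiles at these levels.

The choice $\kappa=0$ gives finitely supported distributions. Choosing $K$ with a smooth density shows that our negative results also hold for classes of smooth distributions.

**Definition 1** ([3]). A functional $T:\mathcal P\to\mathbb R^d$ is *$m$-elicitable* if there is a score $S:\mathbb R^d\times\mathbb R^m\to\mathbb R$, integrable for every report and every $F\in\mathcal P$, such that

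$$
\bar S(T(F),F)<\bar S(t,F)\qquad\text{for all }F\in\mathcal P\text{ and all }t\ne T(F).
$$

Throughout, $m\ge1$. We place no restriction on how $S$ depends on the report.

## 3. Elicitability of distortion functionals

### 3.1. General theory

Our main result is the following classification.

**Theorem 1.** *Under Assumptions A and B, the functional $T_{h,A}$ is $m$-elicitable if and only if $h$ is continuous at $0$ and $1$ and one of the following holds:*

*(a) on each component of $(0,1)\setminus A$, the function $h$ is a polynomial of degree at most $m$;*

*(b) for some $\beta\in(0,1)$, the function $h$ is constant on each component of $(0,1)\setminus(A\cup\{\beta\})$.*

Taking $A$ empty answers the question for a functional reported alone.

**Corollary 1.** *Under Assumptions A and B with $A=\varnothing$, the functional $\rho_h$ is $m$-elicitable if and only if $h$ is a polynomial of degree at most $m$ on $[0,1]$, or $h(u)=c\,1(u>\beta)$ for all $u\neq\beta$, for some $c\in\mathbb R$ and $\beta\in(0,1)$. In the second case $\rho_h=c\,q_\beta$.*

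The necessity argument begins, as in [3], with the observation that (1) is a polynomial in the weights of a finite mixture. For distortion functionals we can also vary the distances between the mixture components. Doing so lets us prescribe the coefficients of an arbitrarily long sum of values of $h$, while the degree of the polynomial remains at most $m$.

**Lemma 1.** *Suppose that $T_{h,A}$ is $m$-elicitable. Let $I_1,\dots,I_n$ be compact intervals contained in $(0,1)\setminus A$, and set*

$$
U:=\{u\in I_1\times\dots\times I_n:\ u_1>\dots>u_n,\ \ u_i\notin D\text{ for all }i\}.
$$

*There is a bounded function $e:U\to\mathbb R$, continuous if $D\subseteq A$, with the following property. For $a\in(0,\infty)^n$ define*

$$
G_a(u):=\sum_{i=1}^n a_i\,h(u_i)+e(u).
$$

*Then for every such $a$ and all $r\ne r'$, there is a polynomial of degree at most $m$ that is negative on $\{G_a=r\}$ and positive on $\{G_a=r'\}$.*

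It is essential that $e$ does not depend on $a$. We prove the lemma in Appendix A.

### 3.2. Obstructions to elicitability

We derive three restrictions on $h$, whose proofs are in Appendix B. Together they give the necessity part of Theorem 1. Assumptions A and B are in force throughout.

#### 3.2.1. Jumps

By Lemma 1, along a line the function $G_a$ can switch between two given values at most $m$ times. For $m=1$, this is the familiar convexity of level sets. A jump of $h$ lets us construct a staircase with as many steps as we like. Any further variation of $h$ can be used to cancel the trend of the staircase, and this produces too many switches.

**Proposition 1.** *If $T_{h,A}$ is $m$-elicitable and $\beta\in D\setminus A$, then $h$ is constant on each component of $(0,1)\setminus(A\cup\{\beta\})$.*

#### 3.2.2. Continuous distortions

Counting switches along lines cannot exclude the spectral risk measures, because they are concave along every line of mixtures. We therefore work with two-dimensional families. We show that every smoothing of $h$ by a nonnegative kernel has its graph on an algebraic curve of degree at most $m$. Bézout's theorem then confines all smoothings of $h$ to a finite-dimensional space, and this forces $h$ to be a polynomial.

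**Proposition 2.** *If $T_{h,A}$ is $m$-elicitable and $D\subseteq A$, then $h$ is a polynomial of degree at most $m$ on each component of $(0,1)\setminus A$.*

A discontinuity at $0$ or $1$ adds a multiple of the essential supremum or infimum to $\rho_h$. The last restriction excludes such terms.

**Proposition 3.** *If $T_{h,A}$ is $m$-elicitable, then $h$ is continuous at $0$ and $1$.*

### 3.3. Constructing consistent scores

We now describe scores for the functionals that remain. For quantiles we use the standard score

$$
\Lambda_\alpha(x,y):=\int_0^x\big(\alpha-1(y>s)\big)\,ds .
$$

The main case is that of a continuous, piecewise polynomial $h$. Let $A=\{\alpha_1<\dots<\alpha_J\}$, with $\alpha_0=0$ and $\alpha_{J+1}=1$. Suppose that $h=p_j$ on $[\alpha_j,\alpha_{j+1}]$, where each $p_j$ has degree at most $m$. The polynomial $\Delta_j:=p_j-p_{j-1}$ vanishes at $\alpha_j$, so there is a constant $L$ with

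$$
|\Delta_j(u)|\le L\,|u-\alpha_j|\qquad\text{for }u\in[0,1],\ 1\le j\le J. \tag{3}
$$

For a polynomial $p(u)=\sum_{i=0}^m c_iu^i$ and $y\in\mathbb R^m$, put

$$
p^*(s;y):=c_0+\sum_{i=1}^m c_i\,1(\min\{y_1,\dots,y_i\}>s).
$$

This is the classical unbiased kernel [10] for $p(\bar F(s))$. For $x\in\mathbb R^J$ define

$$
k(x;y):=\int_0^\infty p_0^*(s;y)\,ds+\int_{-\infty}^0\big[p_J^*(s;y)-h(1)\big]\,ds+\sum_{j=1}^J\int_0^{x_j}\Delta_j^*(s;y)\,ds .
$$

With $\phi(r)=\sqrt{1+r^2}$, our score is

$$
S(r,x;y):=-\phi(r)-\phi'(r)\big(k(x;y)-r\big)+(L+1)\sum_{j=1}^J\Lambda_{\alpha_j}(x_j,y_1). \tag{4}
$$

Combining a convex function of bounded slope with a dominating quantile score is a device of Fissler and Ziegel [4, 5], who treat piecewise linear distortions with one observation. Formula (4) applies it to kernels of higher order.

**Proposition 4.** *In this setting, the score (4) elicits $T_{h,A}$.*

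Appendix C proves the proposition and reduces the other cases of Theorem 1 to it and to quantile scores.

## 4. Tail risk and growing numbers of observations

Corollary 1 excludes expected shortfall for every $m$. It is natural to ask whether some other coherent measure of the tail, not of the form (2), does better. It is also natural to ask what happens when the outcomes are restricted to a fixed finite set.

A law-invariant functional $\rho$ of bounded losses is *coherent* if it is monotone, translation equivariant, positively homogeneous and subadditive. Following Liu and Wang [16], we call it an *$\alpha$-tail risk measure*, where $0<\alpha<1$, if $\rho(F)$ depends only on the function $\min\{\bar F,\alpha\}$. For $n\ge1$, let $\mathcal P_n$ be the class of all distributions on fixed points $x_0<\dots<x_n$.

**Theorem 2.** *Let $0<\alpha<1$.*

*(a) If a coherent $\alpha$-tail risk measure is $m$-elicitable on $\mathcal P_n$, then $m\ge n$. Consequently, no such measure is $m$-elicitable on the finitely supported distributions, for any $m$.*

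*(b) The functional $\mathrm{ES}_\alpha$ is $2n$-elicitable on $\mathcal P_n$.*

The number of observations needed for expected shortfall is thus linear in the number of outcomes. We give the proof in Appendix D.

The score in part (b) uses the representation of Rockafellar and Uryasev [17],

$$
\mathrm{ES}_\alpha(F)=\min_{0\le j\le n}\ell_j(F),\qquad \ell_j(F):=x_j+\alpha^{-1}\,\mathbb E(Y-x_j)_+ . \tag{5}
$$

The polynomial $\prod_j(r-\ell_j(F))^2$ has an unbiased kernel, but every $\ell_j(F)$ minimizes it. Adding a multiple of its antiderivative breaks the tie in favor of the smallest root.

## 5. Examples

We record what Theorem 1 says about some standard functionals.

*Gini deviations and expected maxima.* The Gini deviation of order $n\ge2$ has distortion $h(u)=(1-u^n-(1-u)^n)/n$; see [11]. This polynomial has degree $2\lfloor n/2\rfloor$, which is therefore the exact number of observations required. The expected maximum of $n$ independent copies has $h(u)=1-(1-u)^n$ and requires exactly $n$.

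*Expected shortfall and trimmed means.* For every $m$, the vector $(\mathrm{ES}_\alpha,(q_\gamma)_{\gamma\in A})$ is $m$-elicitable exactly when $\alpha\in A$. A mean trimmed at two interior levels likewise needs both trimming quantiles. Repeated observations therefore cannot replace any of the quantiles used for these functionals in [4, 5].

*Gini shortfall.* The Gini shortfall of Furman, Wang and Zitikis [8] has $h=v+2\lambda v(1-v)$, where $v=\min\{u/\alpha,1\}$ and $\lambda>0$. It needs both remedies. It is elicitable together with $q_\alpha$ from two observations. One observation is insufficient whichever quantiles are reported, and no number of observations suffices if $q_\alpha$ is omitted.

*Quantile combinations and smooth distortions.* The interquartile range and the average of the two quartiles are not elicitable alone, for any $m$. The proportional hazards distortion $u^\gamma$ with $0<\gamma<1$, and the exponential distortion $(1-e^{-\lambda u})/(1-e^{-\lambda})$ with $\lambda>0$, are not polynomial on any interval. No finite supply of observations and quantiles makes them elicitable.

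## 6. Conclusions

We have classified the distortion functionals that are elicitable from $m$ independent observations, with or without auxiliary quantiles. For a functional reported alone, repeated observations add exactly the polynomial distortions to those already elicitable from one observation. They do not make any coherent tail risk measure elicitable on an unrestricted outcome space.

Several questions remain. Theorem 1 allows only quantiles as auxiliary reports, and it would be useful to know what arbitrary continuous auxiliary functionals can achieve. The least number of observations for expected shortfall on $n+1$ outcomes is known only within a factor of two. Finally, we have not classified the $m$-elicitable coherent risk measures that are neither distortion nor tail risk measures.

## Appendix A. Proof of Lemma 1

Choose $\eta>0$ so that the intervals $[\alpha-\eta,\alpha+\eta]$, $\alpha\in A$, are disjoint, lie in $(0,1)$, miss every $I_i$, and have endpoints outside $D$. Call their endpoints the *fixed levels*. For $u\in U$, list the fixed levels and the coordinates of $u$ together as

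$$
1=v_0>v_1>\dots>v_N>v_{N+1}=0 .
$$

The position of $u_i$ in this list is the same for all $u\in U$. For $1\le l\le N$, set $g_l=a_i$ if $v_l$ is $u_i$, and $g_l=1$ if $v_l$ is fixed. Let $x_0=0$ and $x_l=x_{l-1}+\kappa+g_l$, and define

$$
F_u:=\sum_{l=0}^N(v_l-v_{l+1})\,K(\cdot-x_l). \tag{6}
$$

The only values in $(0,1)$ that $\bar F_u$ takes on a nondegenerate interval are $v_1,\dots,v_N$. None of them lies in $A\cup D$, so $F_u\in\mathcal P$. For $\alpha\in A$, the quantile $q_\alpha(F_u)$ lies in the component between the levels $\alpha+\eta$ and $\alpha-\eta$. These levels and the location of that component do not vary with $u$, so neither does the quantile.

By (2),

$$
\rho_h(F_u)=\sum_{l=1}^N g_l\,h(v_l)+\sum_{l=0}^N\int_0^\kappa h\big(v_{l+1}+(v_l-v_{l+1})\bar K(y)\big)\,dy. \tag{7}
$$

Thus $\rho_h(F_u)=G_a(u)$ for a bounded function $e$ that does not depend on $a$. For $0<y<\kappa$ we have $0<\bar K(y)<1$. Hence, in each integral that depends on $u$, the argument of $h$ stays in $(0,1)\setminus A$. If $D\subseteq A$, dominated convergence shows that $e$ is continuous.

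For fixed $a$, the components of (6) are fixed and their weights are positive and affine in $u$. Integrability under $F_u^{\otimes m}$ implies integrability under every product of $m$ components. Expanding the product measure shows that $\bar S(t,F_u)$ is a polynomial in $u$ of degree at most $m$. If $q$ denotes the common vector of auxiliary quantiles, then

$$
\bar S((r,q),F_u)-\bar S((r',q),F_u)
$$

has the required signs by Definition 1. ∎

## Appendix B. Proofs of the obstructions

### B.1. Proof of Proposition 1

Suppose the conclusion fails. Then one of two cases holds:

1. there is a point $\gamma\in D\setminus(A\cup\{\beta\})$;
2. there is a compact interval $I\subset(0,1)\setminus(A\cup D)$ on which $h$ is continuous and nonconstant.

Given times $t_1<\dots<t_{m+2}$, we call $(f(t_{k+1})-f(t_k))_{k\le m+1}\in\mathbb R^{m+1}$ the *increment vector* of a function $f$. Let $\tau_i=(t_i+t_{i+1})/2$.

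*A decreasing trend.* We first choose the times and a group of distinct parallel affine functions $w_j(t)$ such that every entry of the increment vector $z$ of $\sum_j h(w_j(t))$ is negative.

In case 1, take $t_k=k$ and let $\sigma'=h(\gamma+)-h(\gamma-)$. Set

$$
w_j(t)=\gamma-\varepsilon'\operatorname{sign}(\sigma')(t-\tau_j),\qquad 1\le j\le m+1 .
$$

As $\varepsilon'\downarrow0$, the increment vector tends to $-|\sigma'|(1,\dots,1)$. Fix $\varepsilon'$ so small that all entries are negative and all $w_j(t_k)$ lie in a compact interval in $(0,1)\setminus(A\cup\{\beta\})$. Since $D$ is countable, we may also require $w_j(t_k)\notin D$.

In case 2, the intermediate value theorem gives a monotone sequence of $m+2$ points of $I$ along which $h$ strictly decreases. Take the single function $w_1(t)=t$ or $w_1(t)=-t$, with the corresponding times.

*A staircase.* Let $\sigma=h(\beta+)-h(\beta-)\neq0$ and set

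$$
b_i(t)=\beta+\varepsilon\operatorname{sign}(\sigma)(t-\tau_i),\qquad 1\le i\le m+1 .
$$

Let $V$ be the matrix whose $i$th column is the increment vector of $h(b_i(t))$. As $\varepsilon\downarrow0$, the matrix $V$ tends to $|\sigma|$ times the identity. We can therefore fix $\varepsilon$ so that $V$ is invertible and $-V^{-1}z$ has positive entries. We also require that the values $b_i(t_k)$ avoid $D$ and lie in a compact interval in $(0,1)\setminus A$ disjoint from the one used for the $w_j$.

*Alternation.* Within each group the functions are parallel. Listing both groups in decreasing order therefore gives an affine map $t\mapsto u(t)$ with $u(t_k)\in U$ for all $k$. Apply Lemma 1, and let $z_0$ be the increment vector of $e(u(t))$. Give every $w_j$ the coefficient $\lambda>0$, and give $b_i$ the coefficient $c_i$, where

$$
c=V^{-1}(d-z_0)-\lambda V^{-1}z,\qquad d=(1,-1,1,\dots).
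$$

For large $\lambda$, all these coefficients are positive. The increment vector of $G_a(u(t))$ is then $Vc+\lambda z+z_0=d$. Thus $G_a(u(t_k))$ alternates between two values $r$ and $r+1$.

Restricted to the line $u(t)$, the polynomial of Lemma 1 has degree at most $m$ and takes strictly alternating signs at $m+2$ points. This is impossible. ∎

### B.2. Proof of Proposition 2

Let $I$ be a component of $(0,1)\setminus A$. The function $h$ is continuous on $I$, and we may assume that it is not constant there. Fix $s_0\in I$. Since $I$ is connected, it suffices to show that $h$ is a polynomial of degree at most $m$ near $s_0$.

Choose a compact interval $I'\subset I\setminus\{s_0\}$ on which $h$ is nonconstant. Choose $\delta>0$ with $[s_0-2\delta,s_0+2\delta]\subset I\setminus I'$, and let $W=[s_0-\delta,s_0+\delta]$. For $\varphi\in C_c^\infty(-\delta,\delta)$, define the smooth function

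$$
f_\varphi(s):=\int h(s+\xi)\,\varphi(\xi)\,d\xi,\qquad s\in W .
$$

*Step 1. If $\varphi\ge0$, there is a nonzero polynomial $P$ of degree at most $m$ with $P(s,f_\varphi(s))=0$ on $W$.*

There are a smooth, compactly supported $\psi\ge0$ and a point $w_0$, with $w_0+\operatorname{supp}\psi$ in the interior of $I'$, such that

$$
g(w):=\int h(w+\xi)\,\psi(\xi)\,d\xi
$$

satisfies $\gamma:=g'(w_0)\ne0$. Otherwise all mollifications of $h$ inside $I'$ would be constant, and so would $h$ on $I'$.

Fix $M>\max_W|f_\varphi|$. As $k\to\infty$,

$$
f_\varphi(s)+k\,g\Big(w_0-\frac{z}{k\gamma}\Big)-k\,g(w_0)\ \longrightarrow\ f_\varphi(s)-z \tag{8}
$$

uniformly on the rectangle $W\times[-M,M]$. For each large $k$, approximate the sum of the first two terms in (8), uniformly within $1/k$, by Riemann sums. Discard the terms of weight zero. The result has the form $\sum_i b_i\,h(u_i(s,z))$ with all $b_i>0$, where each $u_i$ is either $s+\xi_i$ or $w_0-z/(k\gamma)+\xi_i$.

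These levels are affine in $(s,z)$ and distinct, and their order is constant on the rectangle. We list them in decreasing order and apply Lemma 1. Take $a=\lambda b$, with $\lambda>0$ so large that $\sup|e|/\lambda\le1/k$. The continuous functions

$$
H_k(s,z):=\lambda^{-1}G_a(u(s,z))-k\,g(w_0)
$$

then converge uniformly to $f_\varphi(s)-z$. By Lemma 1, there is a polynomial $P_k(s,z)$ of degree at most $m$ that is negative on $\{H_k=0\}$ and positive on $\{H_k=1/k\}$.

Fix $s\in W$. For large $k$, the intermediate value theorem gives $z_k,z_k'\in[-M,M]$ with $H_k(s,z_k)=0$ and $H_k(s,z_k')=1/k$. Both sequences tend to $f_\varphi(s)$. In particular, $P_k\ne0$. Multiply each $P_k$ by a positive constant so that its coefficient vector has norm one, and pass to a subsequence converging to some $P\ne0$. This subsequence does not depend on $s$. Since $P_k(s,z_k)<0<P_k(s,z_k')$, we obtain $P(s,f_\varphi(s))=0$.

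*Step 2. For every $\varphi\in C_c^\infty(-\delta,\delta)$, the function $f_\varphi$ has at most $4m^2$ sign changes on $W$.*

Write $\varphi=\varphi_1-\varphi_2$ with nonnegative $\varphi_i\in C_c^\infty(-\delta,\delta)$, and put $f_i=f_{\varphi_i}$. Let $P^{(1)},P^{(2)}$ be the polynomials from Step 1. Let $Q$ be the product of the distinct real irreducible factors of $P^{(1)}P^{(2)}$ that involve $z$. The omitted factors depend only on $s$ and have finitely many zeros, so continuity gives $Q(s,f_i(s))=0$ on $W$ for $i=1,2$.

The polynomials $Q$ and $\partial_zQ$ have no common factor, and their degrees are at most $2m$. By Bézout's theorem they have at most $4m^2$ common zeros.

Suppose that $f_1-f_2$ has opposite signs at $s'<s''$, and let $s^*$ be its first zero after $s'$. The continuous graphs of $f_1$ and $f_2$ lie in $\{Q=0\}$, meet above $s^*$, and differ just to the left of $s^*$. By the uniqueness statement in the implicit function theorem, $\partial_zQ(s^*,f_1(s^*))=0$. Each sign change thus yields a different common zero.

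*Step 3. Conclusion.*

The vector space $\mathcal V=\{f_\varphi:\varphi\in C_c^\infty(-\delta,\delta)\}$ has dimension at most $4m^2+1$. Otherwise there would be $4m^2+2$ points of $W$ at which its members take arbitrary values, including alternating signs, contrary to Step 2.

We finish with the classical argument for finite-dimensional translation-invariant spaces (see [2]). Since $f_\varphi'=-f_{\varphi'}$, the space $\mathcal V$ is closed under differentiation. Every member therefore solves a nontrivial linear differential equation with constant coefficients, and so extends to an entire function.

Let $\varphi\ge0$, and let $f$ be the entire extension of $f_\varphi$. The identity $P(s,f(s))=0$ from Step 1 holds on all of $\mathbb C$. The polynomial $P$ involves $z$, and its leading coefficient in $z$ is bounded away from zero for large $|s|$. Hence its roots, and in particular $f(s)$, grow at most polynomially in $|s|$. By Liouville's theorem, $f$ is a polynomial. Then $z-f(s)$ divides $P$, so $\deg f\le m$.

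Finally, let $\varphi\ge0$ run through an approximate identity. On $W$, the function $h$ is a uniform limit of polynomials of degree at most $m$, so it is such a polynomial. ∎

### B.3. Proof of Proposition 3

By Propositions 1 and 2, there is $\theta\in(0,1)$ such that $(0,\theta]$ misses $A\cup D$ and $h$ equals a polynomial $p$ on $(0,\theta]$. Suppose that $p(0)\ne0$.

Use the mixture (6) with two variable levels $\theta>u_1>u_2>0$. Include $\theta$ as an additional fixed level, and choose the other fixed levels above it. Formula (7) shows that $\rho_h(F_u)$ is a polynomial $R(u_1,u_2)$.

At $u_2=0$, the last component has weight zero. The mixture still belongs to $\mathcal P$ and has the same auxiliary quantiles $q$, and its expected scores are given by the same polynomials in $u$. Since $h(0)=0$, however,

$$
\rho_h(F_{(u_1,0)})=R(u_1,0)-(a_2+\kappa)\,p(0).
$$

If $p$ is constant, then so is $R$, and we take any $u_1^*\in(0,\theta)$. Otherwise, choose $a_1$ so that $R(\cdot,0)$ is nonconstant, and choose $u_1^*\in(0,\theta)$ with $\partial_1R(u_1^*,0)\ne0$. In both cases there are points $u^{(k)}\to u^*:=(u_1^*,0)$ with $u_2^{(k)}>0$ and $R(u^{(k)})=r':=R(u^*)$. In the second case this follows from the implicit function theorem.

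Put $r=\rho_h(F_{u^*})\ne r'$. Then

$$
\bar S((r',q),F_{u^{(k)}})<\bar S((r,q),F_{u^{(k)}}).
$$

In the limit, $(r',q)$ scores at least as well as the true report $(r,q)$ under $F_{u^*}$, a contradiction. Hence $h$ is continuous at $0$.

Replacing $Y$ by $-Y$ replaces $h$ by $u\mapsto h(1-u)-h(1)$ and $A$ by $1-A$, and it preserves our assumptions and elicitability. This gives continuity at $1$. ∎

## Appendix C. Sufficiency in Theorem 1

*Proof of Proposition 4.* Since $p_0(0)=0$, the kernel $p_0^*(s;y)$ vanishes for $s\ge y_1$. Since $p_J(1)=h(1)$, the function $p_J^*(s;y)-h(1)$ vanishes for $s<\min_i y_i$. Both are bounded, so $k(x;\cdot)$ is integrable when $F$ has a finite mean. By Fubini's theorem, its expectation is

$$
\bar k(x,F)=\int_0^\infty p_0(\bar F(s))\,ds+\int_{-\infty}^0\big[p_J(\bar F(s))-h(1)\big]\,ds+\sum_{j=1}^J\int_0^{x_j}\Delta_j(\bar F(s))\,ds .
$$

Let $q=(q_{\alpha_j}(F))_j$. We have the two representations

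$$
h(u)=p_0(u)+\sum_j\Delta_j(u)\,1(u>\alpha_j)=p_J(u)-\sum_j\Delta_j(u)\,1(u<\alpha_j).
$$

Using the first for $s>0$ and the second for $s<0$ gives $\bar k(q,F)=\rho_h(F)$.

Fix $r$. The part of the expected score that depends on $x_j$ is

$$
\int_0^{x_j}\Big[(L+1)\big(\alpha_j-\bar F(s)\big)-\phi'(r)\,\Delta_j(\bar F(s))\Big]\,ds .
$$

By (3) and $|\phi'|<1$, the integrand is negative for $s<q_j$ and positive for $s>q_j$. Thus $x=q$ is the unique minimizer for every $r$.

At $x=q$, the part that depends on $r$ is $-\phi(r)-\phi'(r)(\rho_h(F)-r)$. By strict convexity of $\phi$, this is at least $-\phi(\rho_h(F))$, with equality only at $r=\rho_h(F)$. ∎

*The remaining cases.* An invertible linear change of the report preserves elicitability. Changing the values of $h$ at finitely many levels in $A\cup D$ does not change $\rho_h$ on $\mathcal P$, because $\bar F$ takes each such value at no more than one point.

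In case (a), let $\sigma_\alpha=h(\alpha+)-h(\alpha-)$. After adjustment on $A$, the function

$$
h_0(u)=h(u)-\sum_{\alpha\in A}\sigma_\alpha1(u>\alpha)
$$

is continuous on $[0,1]$ and piecewise polynomial of degree at most $m$. Since $\rho_h=\rho_{h_0}+\sum_\alpha\sigma_\alpha q_\alpha$, the report $T_{h,A}$ is an invertible linear image of $T_{h_0,A}$. Proposition 4 therefore applies.

In case (b), we may assume that $\beta\in D\setminus A$, since otherwise (a) holds. Then $\rho_h=\sum_{\alpha\in A\cup\{\beta\}}\sigma_\alpha q_\alpha$ with $\sigma_\beta\ne0$. Hence $T_{h,A}$ is an invertible linear image of $(q_\alpha)_{\alpha\in A\cup\{\beta\}}$, which is elicited by a sum of the scores $\Lambda_\alpha$. This completes the proof of Theorem 1. ∎

## Appendix D. Proof of Theorem 2

Parametrize $\mathcal P_n$ by $u_i=\mathbb P(Y\ge x_i)$, so that $1\ge u_1\ge\dots\ge u_n\ge0$, and let $a_i=x_i-x_{i-1}$. Every expected score is a polynomial in $u$ of degree at most $m$.

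### D.1. The lower bound

We use Kusuoka's representation [14], in the form that follows from [12]. It states that every law-invariant coherent risk measure on the bounded random variables of an atomless probability space equals $\sup_{h\in\mathcal H}\rho_h$, for some family $\mathcal H$ of concave nondecreasing functions with $h(0)=0$ and $h(1)=1$.

Every $h\in\mathcal H$ is $(1/\varepsilon)$-Lipschitz on $[\varepsilon,1]$. Hence $\hat h:=\sup_{\mathcal H}h$ is nondecreasing and continuous on $(0,1]$. The tail property gives a Bernoulli variable with mean $\alpha$ the same risk as the constant $1$, so $\hat h(\alpha)=1$.

Suppose first that $\hat h=1$ on $(0,1]$. Then $(1-v)\delta_{x_0}+v\delta_{x_n}$ has risk $x_n$ for $v>0$ and risk $x_0$ for $v=0$. By continuity of expected scores in $v$, the report $x_n$ is optimal at $v=0$ as well. Thus $\rho$ is not elicitable for any $m$.

We may therefore choose $v_*>0$ with $\hat h(v_*)<1$, and then $r$ with

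$$
x_n-a_n\big(1-\hat h(v_*)\big)<r<x_n .
$$

*Pieces of the level set.* Fix $j\in\{0,\dots,n-1\}$. Wherever $u_1,\dots,u_j>\alpha$, the tail property lets us replace these coordinates by $1$. There,

$$
\rho=R_j(u_{j+1},\dots,u_n):=x_j+\sup_{h\in\mathcal H}\sum_{i>j}a_i\,h(u_i).
$$

On the diagonal, $R_j(v,\dots,v)=x_j+(x_n-x_j)\hat h(v)$. This is less than $r$ at $v_*$ and equals $x_n$ at $\alpha$. It therefore equals $r$ at some $v_j\in(v_*,\alpha)$, and $\hat h(v_j)<1$.

Near $v_j$ we have $\hat h\le1-\eta$ for some $\eta>0$. For $v<v'$ in this neighborhood and any $h\in\mathcal H$, concavity gives

$$
\frac{h(v')-h(v)}{v'-v}\ \ge\ \frac{1-h(v)}{1-v}\ \ge\ \eta .
$$

So $R_j$ is continuous and strictly increasing in each coordinate near $(v_j,\dots,v_j)$. Locally, its level set is a continuous graph $u_{j+1}=\chi_j(u_{j+2},\dots,u_n)$. For $j=n-1$, the function $\chi_j$ is the constant $v_j$.

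Take $u_{j+2}>\dots>u_n$ slightly below $v_j$, which makes $v_j\le\chi_j<\alpha$, and take $1>u_1>\dots>u_j>\alpha$. We obtain a subset $\Sigma_j$ of $\{\rho=r\}$ in the interior of the simplex. It is the graph of $\chi_j$ over an open box $B_j$ in the coordinates other than $u_{j+1}$. By strict monotonicity in $u_{j+1}$, every point of $\Sigma_j$ is a limit, as $k\to\infty$, of points of $\{\rho=r+1/k\}$.

*A common polynomial.* For large $k$, the polynomial $\bar S(r,\cdot)-\bar S(r+1/k,\cdot)$ is negative on $\{\rho=r\}$ and positive on $\{\rho=r+1/k\}$. Normalize these polynomials and pass to a convergent subsequence, as in Appendix B.2. The limit is a nonzero polynomial $P$ of degree at most $m$ that vanishes on every $\Sigma_j$.

*Counting factors.* The zero sets of the irreducible factors of $P$ cover $B_j$, through the graph map, by finitely many relatively closed sets. One of these sets has an interior point. After shrinking $B_j$, we may thus assume that one irreducible factor $P_j$ vanishes on $\Sigma_j$. This factor involves $u_{j+1}$, since otherwise it would vanish on an open box.

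We claim that $P_j$ involves none of $u_1,\dots,u_j$. Expand it in monomials in these variables. Since $\chi_j$ does not depend on them, every coefficient vanishes on $\Sigma_j$. Let $C$ be a nonzero coefficient. If $P_j$ involved one of $u_1,\dots,u_j$, it could not divide $C$. Eliminating $u_{j+1}$ from the coprime polynomials $P_j$ and $C$ would then give a nonzero polynomial vanishing on $B_j$, which is impossible.

The first variable that occurs in $P_j$ is therefore $u_{j+1}$. Hence $P_0,\dots,P_{n-1}$ are distinct irreducible factors of $P$, and $m\ge n$. ∎

### D.2. The upper bound

We have $\mathrm{ES}_\alpha=x_0+\sum_ia_i\min\{u_i/\alpha,1\}$ and

$$
\ell_j=x_0+\sum_{i\le j}a_i+\sum_{i>j}a_iu_i/\alpha .
$$

Since the $u_i$ are nonincreasing, termwise comparison gives (5). Note that $\ell_n=x_n$ is constant.

Let $L_j(y)=x_j+(y-x_j)_+/\alpha$. For $2n$ observations, define

$$
\pi(s;y):=(s-x_n)^2\prod_{j=0}^{n-1}\big(s-L_j(y_{2j+1})\big)\big(s-L_j(y_{2j+2})\big).
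$$

By independence, its expectation is $\Pi(s)=\prod_{j=0}^n(s-\ell_j(F))^2$. For $r\in[x_0,x_n]$, set

$$
S(r;y):=(x_n-x_0)\,\pi(r;y)+\int_{x_0}^r\pi(s;y)\,ds .
$$

These values are bounded for $y\in\{x_0,\dots,x_n\}^{2n}$. Give every report outside $[x_0,x_n]$ a constant score exceeding all of them.

Let $r^*=\mathrm{ES}_\alpha(F)\in[x_0,x_n]$. It is the smallest root of $\Pi$, so for $r\in[x_0,x_n]$,

$$
\bar S(r,F)-\bar S(r^*,F)=(x_n-x_0)\,\Pi(r)+\int_{r^*}^r\Pi(s)\,ds .
$$

For $r>r^*$ this is positive, because $\Pi\ge0$ has finitely many zeros. For $r<r^*$, the function $\Pi$ is strictly decreasing on $[r,r^*]$, and hence

$$
\int_r^{r^*}\Pi(s)\,ds<(r^*-r)\,\Pi(r)\le(x_n-x_0)\,\Pi(r).
$$

The difference is again positive, so $r^*$ is the unique minimizer. ∎

## References

[1] Acerbi, C. (2002). Spectral measures of risk: A coherent representation of subjective risk aversion. *J. Banking & Finance* **26**.

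[2] Anselone, P. M. and Korevaar, J. (1964). Translation invariant subspaces of finite dimension. *Proc. Amer. Math. Soc.* **15**.

[3] Casalaina-Martin, S., Frongillo, R., Morgan, T. and Waggoner, B. (2017). Multi-observation elicitation. In *Conference on Learning Theory*. arXiv:1706.01394.

[4] Fissler, T. and Ziegel, J. F. (2016). Higher order elicitability and Osband's principle. *Ann. Statist.* **44**.

[5] Fissler, T. and Ziegel, J. F. (2021). On the elicitability of range value at risk. *Statistics & Risk Modeling* **38**.

[6] Frongillo, R. and Kash, I. A. (2021). Elicitation complexity of statistical properties. *Biometrika* **108**.

[7] Frongillo, R., Mehta, N. A., Morgan, T. and Waggoner, B. (2019). Multi-observation regression. In *International Conference on Artificial Intelligence and Statistics*.

[8] Furman, E., Wang, R. and Zitikis, R. (2017). Gini-type measures of risk and variability: Gini shortfall, capital allocations, and heavy-tailed risks. *J. Banking & Finance* **83**.

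[9] Gneiting, T. (2011). Making and evaluating point forecasts. *J. Amer. Statist. Assoc.* **106**.

[10] Halmos, P. R. (1946). The theory of unbiased estimation. *Ann. Math. Statist.* **17**.

[11] Han, X., Wang, R. and Wu, Q. (2025). Higher-order Gini indices: An axiomatic approach. arXiv:2508.10663.

[12] Jouini, E., Schachermayer, W. and Touzi, N. (2006). Law invariant risk measures have the Fatou property. *Adv. Math. Econ.* **9**.

[13] Kou, S. and Peng, X. (2016). On the measurement of economic tail risk. *Oper. Res.* **64**.

[14] Kusuoka, S. (2001). On law invariant coherent risk measures. *Adv. Math. Econ.* **3**.

[15] Lambert, N., Pennock, D. M. and Shoham, Y. (2008). Eliciting properties of probability distributions. In *ACM Conference on Electronic Commerce*.

[16] Liu, F. and Wang, R. (2021). A theory for measures of tail risk. *Math. Oper. Res.* **46**.

[17] Rockafellar, R. T. and Uryasev, S. (2002). Conditional value-at-risk for general loss distributions. *J. Banking & Finance* **26**.

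[18] Wang, R. and Wei, Y. (2020). Risk functionals with convex level sets. *Math. Finance* **30**.

[19] Wang, R. and Ziegel, J. F. (2015). Elicitable distortion risk measures: A concise proof. *Statist. Probab. Lett.* **100**.

[20] Weber, S. (2006). Distribution-invariant risk measures, information, and dynamic consistency. *Math. Finance* **16**.

[21] Ziegel, J. F. (2016). Coherence and elicitability. *Math. Finance* **26**.
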